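\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}

\def\eps{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\ba}{\mathbf a}

\title{Matchings in $k$-partite $k$-graphs of unbounded uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a $k$-partite $k$-uniform hypergraph with $n$ vertices in each class. We determine the exact vertex degree threshold for a matching of any given size in $H$, for all $k\ge3$ and all $n\ge n_0$, where $n_0$ is an absolute constant. In particular, minimum vertex degree $(1-1/e)n^{k-1}$ forces a perfect matching whenever $n\ge n_0$, however large $k$ is.
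\end{abstract}

\maketitle

\section{Introduction}

By Dirac's theorem, a graph of even order has a perfect matching if every vertex is adjacent to at least half of the vertices. The corresponding problem for $k$-uniform hypergraphs, or \emph{$k$-graphs}, is much harder. A \emph{matching} in a $k$-graph $H$ is a set of pairwise disjoint edges, and it is \emph{perfect} if it covers every vertex. We write $\delta_1(H)$ for the least number of edges containing a vertex.

H\`an, Person and Schacht~\cite{HPS} found the asymptotic value of $\delta_1(H)$ that forces a perfect matching in a $3$-graph. Their result was made exact by Khan~\cite{Khan} and by K\"uhn, Osthus and Treglown~\cite{KOT}. Alon, Frankl, Huang, R\"odl, Ruci\'nski and Sudakov~\cite{AFHRRS} related the general problem to inequalities for sums of independent random variables. The inequality needed, a sharp form of a conjecture of Feige, was recently proved by Fu, Han, Wang, Yan, Zhang and Zhou~\cite{Fu} and by Nie and Wei~\cite{NW}. Han, Lu, Wang and Yuan~\cite{HLWY1} then obtained the exact threshold for every fixed $k$ and large order.

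\subsection{Matchings in $k$-partite $k$-graphs}

A $k$-graph is \emph{$k$-partite} if its vertices are split into classes $V_1,\dots,V_k$ and each edge has one vertex in each class. All classes will have the same size $n$. Let $m_1'(k,n)$ be the least integer such that $\delta_1(H)\ge m_1'(k,n)$ forces a perfect matching in such an $H$. Aharoni, Georgakopoulos and Spr\"ussel~\cite[Problem~2]{AGS} asked whether $\delta_1(H)\ge(1-1/e)n^{k-1}$ always suffices. Lower bounds come from the following examples, taken from~\cite{LM}.

\begin{dfn}
For $\ba=(a_1,\dots,a_k)$, fix a set $W$ with $|W\cap V_i|=a_i$, and let $H_k(n;\ba)$ consist of all possible edges that meet $W$. Fix $u_i\in V_i$ for $i=1,2,3$, and let $H^*_k(n)$ consist of all possible edges that contain at least two of $u_1,u_2,u_3$.
\end{dfn}

For $2\le m<n$, put $a=\lceil m/k\rceil$, write $m=qa+r$ with $0\le r<a$, and set
\[
d_k(n,m)=n^{k-1}\left(1-\Big(1-\frac an\Big)^{q-1}\Big(1-\frac rn\Big)\right).
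\]
This is the minimum degree of $H_k(n;\ba)$ for the vector $\ba=(a,\dots,a,r,0,\dots,0)$ with sum $m$. Set also $d_k(n,1)=n^{k-3}=\delta_1(H^*_k(n))$. In both cases the example has no matching of size $m+1$.

The next theorem is due to Lo and Markstr\"om~\cite{LM} for $k=3$, to Lu, Wang and Yuan~\cite{LWY} for $k=4$, and to Han, Lu, Wang and Yuan~\cite{HLWY2} for $k\ge5$.

\begin{thm}[\cite{HLWY2,LM,LWY}]\label{thm:known}
For each $k\ge3$ there is $n_0(k)$ such that $m'_1(k,n)=d_k(n,n-1)+1$ for all $n\ge n_0(k)$.
\end{thm}

Lo and Markstr\"om also studied matchings of size $m+1$ when $n\ge k^7m$, and asked whether $d_3(n,m)$ is the right bound for all $m<n$. Lu and Zhang confirmed this for large $n$ (see~\cite{LW}).

All these results need $n$ to be large in terms of $k$. Hence there is no class size $n$ for which Theorem~\ref{thm:known} settles the question of~\cite{AGS} for all $k$. We remove the dependence on $k$, for matchings of every size.

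\begin{thm}\label{thm:main}
There is an absolute constant $n_0$ such that the following holds for all $k\ge3$, $n\ge n_0$ and $1\le m<n$. Every $k$-partite $k$-graph $H$ with $n$ vertices in each class and $\delta_1(H)>d_k(n,m)$ has a matching of size $m+1$.
\end{thm}

The examples show that the degree bound is best possible for every $k$, $n$ and $m$. Taking $m=n-1$ and using Proposition~\ref{prp:Q}(i) gives the following.

\begin{cor}\label{cor:main}
For all $k\ge3$ and $n\ge n_0$ we have $m_1'(k,n)=d_k(n,n-1)+1$, and $\delta_1(H)\ge(1-1/e)n^{k-1}$ forces a perfect matching. If moreover $k\ge n-1$, then
\[
m_1'(k,n)=\big(1-(1-1/n)^{n-2}\big)n^{k-1}+1 .
\]
\end{cor}

Thus the question of~\cite{AGS} has a positive answer for all but finitely many class sizes. We do not settle the remaining ones, and we do not compute $n_0$. Some lower bound on $n$ is necessary in Theorem~\ref{thm:main}. Indeed, let $k=3$ and $n=14$, mark seven vertices in each class, and take the triples with an even number of marked vertices. There is no perfect matching, and all degrees equal $98>d_3(14,13)=97$.

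The difficulty for large $k$ is that only a fraction $(1-1/n)^k$ of the possible edges avoid a given edge. Deleting the vertices of one badly chosen edge can therefore destroy the whole hypergraph. Also, the usual absorbers have about $k$ edges, which may be more than $n$.

The paper is organized as follows. Section~\ref{sec:notation} contains notation and facts about the extremal graphs. In Section~\ref{sec:partial} we show that deleting suitably \emph{random} edges preserves all degrees, until only a constant number of vertices remain in each class. In Section~\ref{sec:absorb} we build absorbers of size independent of $k$, for use in the absorption method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. The random edges are drawn from perfect fractional matchings with bounded weights. In Section~\ref{sec:large} we prove that these exist unless $H$ resembles $H_k(n;\ba)$. This rests on a stability result for Feige's inequality that is uniform in the number of summands. Section~\ref{sec:extremal} treats the case where $H$ resembles $H_k(n;\ba)$ and completes the proof.

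\section{Notation and extremal graphs}\label{sec:notation}

We call $\Omega=V_1\times\dots\times V_k$ a \emph{box of size $n$}. We regard its elements, the \emph{tuples}, as vertex sets, and regard $H$ as a subset of $\Omega$. Expectations and the $L^2$-norm on $\Omega$ refer to the uniform measure. For $f:\Omega\to\mathbb R$ and a vertex $v$, put
\[
\mu(f)=\E f,\qquad d_f(v)=\E[f(x)\mid v\in x].
\]
Sets are identified with their indicator functions. From now on the \emph{degree} of $v$ in $H$ is the normalized quantity $d_H(v)\in[0,1]$, and $\delta(H)$ and $\Delta(H)$ are its minimum and maximum. Given a vertex set $W$, let $\Omega_j=\Omega_j(W)$ be the set of tuples with exactly $j$ vertices in $W$. Put $t_-=\max\{-t,0\}$ and
\[
\theta_k=1-(1-1/k)^{k-1}\in[5/9,\,1-1/e)\qquad(k\ge3).
\]
\emph{No implied constant depends on $k$.} Statements involving $o(\cdot)$ refer to a sequence of instances along which $k$ may vary arbitrarily, and are uniform over the vertices.

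We use the orthogonal Hoeffding decomposition $f=\sum_{S\subseteq[k]}f^S$, where $f^S$ depends only on the coordinates in $S$ and has mean zero in each of them; see~\cite[Chapter~8]{OD}. A function is \emph{linear} if it is a sum of functions of one coordinate. The linear part $f^{=1}=\sum_if^{\{i\}}$ satisfies
\begin{equation}\label{eq:level1}
\frac1n\sum_v\big(d_f(v)-\mu(f)\big)^2=\|f^{=1}\|^2\le\|f\|^2 .
\end{equation}
So if $\mu(A)=o(1)$ and $\eps>0$ is fixed, then only $o(n)$ vertices, in all classes together, have $d_A(v)\ge\eps$. Small degrees give a better bound.

\begin{lma}\label{lma:level1}
Every $A\subseteq\Omega$ satisfies $\|\one_A^{=1}\|^2=O(\mu(A)\Delta(A)^{0.9})$.
\end{lma}

\begin{proof}
Let $L=\one_A^{=1}$, $\sigma=\|L\|$, $\mu=\mu(A)$ and $\Delta=\Delta(A)$. By H\"older's inequality, $\sigma^2=\E\one_AL\le\mu^{0.95}(\E L^{20})^{0.05}$. The independent summands of $L$ are bounded by $\Delta$, so Rosenthal's inequality gives $\E L^{20}=O(\sigma^{20}+\Delta^{18}\sigma^2)$. If $\sigma\ge\Delta$, then $\sigma^2=O(\mu^{1.9})$, and we use $\mu\le\Delta$. Otherwise $\E L^{20}=O(\Delta^{18}\mu)$, since $\sigma^2\le\mu$.
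\end{proof}

Let $\Omega-x$ be the box of size $n-1$ obtained by deleting the vertices of $x$, and let $Tf(x)$ be the mean of $f$ on $\Omega-x$. Working one coordinate at a time gives
\begin{equation}\label{eq:T}
Tf=\sum_S\lambda^{|S|}f^S,\qquad\text{where }\lambda=-\frac1{n-1}.
\end{equation}

\subsection{Properties of $H_k(n;\ba)$}

Let $\Pi(\ba)$ be the product of the factors $1-a_i/n$ over all entries of $\ba$ except one largest entry. Thus $\delta(H_k(n;\ba))=1-\Pi(\ba)$ when $\sum a_i<n$.

\begin{prp}\label{prp:Q}
Let $2\le m<n$ and $Q=1-d_k(n,m)/n^{k-1}$. Let $\ba$ be a vector of nonnegative integers with sum $m-s$, where $s\ge0$.
\begin{enumerate}
\item[(i)] We have $1/e<Q\le\Pi(\ba)$ and $Q\le(1-\frac m{kn})^{k-1}+O(1/n)$.
\item[(ii)] We have $Q\le(1-\frac s{3n})\Pi(\ba)$, unless $s=1$ and all $a_i$ are equal.
\item[(iii)] If $s=1$ and all $a_i$ are equal, then $Q\le(1-(n-a_1)^{-2})^{\lfloor(k-1)/2\rfloor}\,\Pi(\ba)$.
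\end{enumerate}
\end{prp}

\begin{proof}
Assume $a_1\ge\dots\ge a_k$. For real $a\in(0,m]$, write $m=qa+r$ with $q=\lfloor m/a\rfloor$, and let $P(a)=(1-a/n)^{q-1}(1-r/n)$. This function is continuous. Where $q$ is constant, its derivative has the sign of $n-qa+(q-1)r>0$. If $s=0$, then concavity of $\log(1-z)$ gives $\Pi(\ba)\ge P(a_1)\ge P(\lceil m/k\rceil)=Q$. Taking the entries as equal as possible and using the AM--GM inequality gives the last bound in (i). With $z=a/n$ we also have $P(a)\ge(1-z)^{m/a-1}>(1-z)^{1/z-1}>1/e$.

For $s\ge1$ we change $\ba$ into a vector with sum $m$. If $s\ge2$, add $\lceil s/2\rceil$ to $a_1$ and $\lfloor s/2\rfloor$ to $a_2$. If $s=1$ and $a_k<a_1$, add $1$ to $a_k$. This proves (ii). In (iii) we have $a_1\ge1$, as $m\ge2$. Add $1$ to the first entry, and change $\lfloor(k-1)/2\rfloor$ disjoint pairs of the other entries by $(+1,-1)$.
\end{proof}

Let $\beta\in[0,1]$, possibly varying along the sequence. We call a vertex set $W$ a \emph{$\beta$-barrier} for $H$ if
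\[
|W|\ge(\beta-o(1))n\quad\text{and}\quad\mu(\Omega_0\setminus H)\ge(1-\beta/k)^k-o(1).
\]
Changing $o(n)$ vertices of $W$ preserves this property. The corresponding degree condition is
\begin{equation}\label{eq:deg}
\delta(H)\ge1-(1-\beta/k)^{k-1}-o(1).
\end{equation}

\begin{prp}\label{prp:barrier}
Suppose that \eqref{eq:deg} holds and $W$ is a $\beta$-barrier. Put $p_i=|W\cap V_i|/n$ and $Y=H\cap\Omega_0$, and let $A$ be the set of non-edges that meet $W$.
\begin{enumerate}
\item[(i)] We have $|W|=(\beta+o(1))n$, $\max_i|p_i-\beta/k|=o(1)$ and $\mu(Y)=o(1)$.
\item[(ii)] Every $u\notin W$ has $d_H(u)=1-(1-\beta/k)^{k-1}+d_Y(u)-d_A(u)+o(1)$. Hence $d_A(u)\le d_Y(u)+o(1)$.
\item[(iii)] The set of $x\in A$ with $\{x_1,x_2,x_3\}\not\subseteq W$ has measure $o(1)$. In particular, so does $(\Omega_1\cup\Omega_2)\setminus H$.
\end{enumerate}
\end{prp}

\begin{proof}
Let $\bar p$ be the average of the $p_i$. As $\log(1-z)+z^2/2$ is concave,
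\[
(1-\beta/k)^k+\mu(Y)-o(1)\le\mu(\Omega_0)=\prod_i(1-p_i)\le(1-\bar p)^ke^{-\sum_i(p_i-\bar p)^2/2}.
\]
The decreasing function $(1-z/k)^k$ is at least $8/27$ on $[0,1]$, and its derivative lies in $[-1,-1/9]$ on $[0,2]$. Since $k\bar p\ge\beta-o(1)$, this gives (i) and $\mu(\Omega_0)=(1-\beta/k)^k+o(1)$. For $u\in V_i\setminus W$ we have $d_{\Omega_0}(u)=\mu(\Omega_0)/(1-p_i)$, which gives (ii). Summing (ii) over $V_i\setminus W$ for $i=1,2,3$ gives (iii).
\end{proof}

\subsection{Intersecting families}

The next lemma is the case $m=1$ of Theorem~\ref{thm:main}. Its proof combines Hoffman's eigenvalue method with an isoperimetric inequality of the kind used by Ellis, Keller and Lifshitz~\cite{EKL}.

\begin{lma}\label{lma:intersecting}
Let $k\ge3$ and let $n$ exceed a suitable absolute constant. If no two members of $F\subseteq\Omega$ are disjoint, then $\delta(F)\le n^{-2}$.
\end{lma}

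\begin{proof}
Put $p=1/n$ and define $\kappa\in(0,1/2)$ by $p^\kappa=1-p$. For a subset $B$ of a box of size $n$, let $\Gamma(B)$ be the set of tuples disjoint from some member of $B$. We claim that
\begin{equation}\label{eq:iso}
\mu(\Gamma(B))\ge\mu(B)^\kappa .
\end{equation}
We use induction on the number of classes, the case of no classes being trivial. If $b_1\ge b_2$ are the two largest degrees of $B$ in one class, then $\mu(\Gamma(B))\ge(1-p)b_1^\kappa+pb_2^\kappa$ and $\mu(B)\le pb_1+(1-p)b_2$. The function $1-p+pz^\kappa-(p+(1-p)z)^\kappa$ vanishes at $0$ and $1$, and its derivative changes sign once, from positive to negative. So it is nonnegative on $[0,1]$, and \eqref{eq:iso} follows.

Suppose that every member of $A$ meets every member of $B$. Then
\begin{enumerate}
\item[(a)] if $\mu(A)\ge p^{2/3}$, then $\mu(B)\le p^{10}$;
\item[(b)] if $\mu(A)\mu(B)\ge p^{3.15}$, then $\max\{\Delta(A),\Delta(B)\}\ge p^{2/3}$.
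\end{enumerate}
Indeed, $\mu(B)>p^{10}$ implies $\mu(A)\le1-(1-p)^{10}\le10p$ by \eqref{eq:iso}. For (b), expand $\E[\one_AT\one_B]=0$ using \eqref{eq:T}. By Lemma~\ref{lma:level1},
\[
\mu(A)\mu(B)=O\big(p^2(\Delta(A)\Delta(B))^{0.9}+p^4\big).
\]
When $A=B=F$ the terms with $|S|=2$ are nonnegative, and we get instead $\mu(F)=O(p\Delta(F)^{0.9}+p^3)$.

Now suppose that $\delta(F)>p^2$. Then $\Delta(F)\ge p^{1.15}$. Write $F(\cdot)$ for the link of the listed vertices, a subset of the product of the other classes. Apply (b) to the links of a vertex of maximum degree and another vertex of its class. After relabelling, this gives $u_1\in V_1$ and $u_2\in V_2$ with $\mu(F(u_1,u_2))\ge p^{2/3}$.

Below, $v_i$ ranges over $V_i\setminus\{u_i\}$. By (a), every $F(v_1,v_2)$ has measure at most $p^{10}$. As $\delta(F)>p^2$, every $F(u_1,v_2)$ and every $F(v_1,u_2)$ has measure at least $p/2$. By (b) and symmetry, $\mu(F(u_1,v_2,u_3))\ge p^{2/3}$ for some $v_2$ and some $u_3\in V_3$. By (a), every $F(v_1,u_2,v_3)$ has measure at most $p^{10}$. Hence $\mu(F(v_1,u_2,u_3))\ge1/3$, and by (a) every $F(u_1,v_2,v_3)$ has measure at most $p^{10}$. Thus the set $X$ of members of $F$ containing at most one $u_i$ has $\mu(X)\le3p^{10}$.

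We may assume that at least a third of the members of $X$ avoid $u_2$ and $u_3$. Let $B$ be their projection to the last $k-3$ classes. For $z\in\Gamma(B)$, at most one $v\in V_1$ has $(v,u_2,u_3,z)\in F$. By \eqref{eq:iso}, the average degree on $V_1\setminus\{u_1\}$ is at most
\[
p^2\Big(1-\tfrac12\sqrt{\mu(X)/3}\Big)+2\mu(X)\le p^2,
\]
a contradiction.
\end{proof}

\section{Random partial matchings}\label{sec:partial}

A \emph{density} on a box is a function $g\ge0$ with $\E g=1$. It is \emph{regular} if $d_g(v)=1$ for all $v$, that is, if $g^{=1}=0$. A regular density supported on $H$ is a rescaled perfect fractional matching. If $g\le C$, then \eqref{eq:T} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:drift}
|\E[g\,Tf]-\mu(f)|\le|\lambda|^h\sqrt C\,\|f\|,
\end{equation}
where $h=1$ in general and $h=2$ if $g$ is regular.

For $v\in V_i$, let $f_v(x)$ be the value of $f$ after $x_i$ is replaced by $v$, and put
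\[
\xi_v=T(f_v-f)-\E(f_v-f).
\]
If $v\notin x$, then $\xi_v(x)$ is the change in $d_f(v)-\mu(f)$ caused by deleting $x$.

\begin{lma}\label{lma:step}
Let $n\ge3$ and $f:\Omega\to[0,1]$. Then $\E\xi_v^2=O(n^{-2})$ for every $v$, and
\[
\sum_v\E\xi_v^2=O(\|f\|^2/n),\qquad\sum_v\E\xi_v^4=O(n^{-3}).
\]
\end{lma}

\begin{proof}
The first bound follows from \eqref{eq:T}. Let $\E_i$ denote averaging over $x_i$. For $v\in V_i$ put $h_v=f_v-\E_if$ and $\zeta_i=T(f-\E_if)$, so that $\xi_v=(Th_v-\E h_v)-\zeta_i$. We have $|\zeta_i|\le|\lambda|$ and
\[
\sum_i\E\zeta_i^2=\sum_S|S|\lambda^{2|S|}\|f^S\|^2\le\lambda^2\|f\|^2.
\]
Each $\zeta_i$ occurs for $n$ vertices, so these terms satisfy both remaining bounds.

Write $Th_v-\E h_v=\lambda L_v+R_v$ with $L_v=h_v^{=1}$. The Hoeffding components of $h_v$ are the functions $(f^S)_v$ with $i\in S$. Hence
\[
\sum_v\|L_v\|^2\le2n\|f\|^2,\qquad\sum_v\|R_v\|^2=n\sum_{|S|\ge3}|S|\lambda^{2|S|-2}\|f^S\|^2\le3n\lambda^4\|f\|^2.
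\]
This gives the second bound. As $|h_v|\le1$, we have $\|L_v\|\le1$, and the independent summands of $L_v$ are bounded by $2$. Thus $\E L_v^4\le7\|L_v\|^2$. Finally, $|\lambda L_v+R_v|\le2$ implies $(\lambda L_v+R_v)^4\le16\lambda^4L_v^4+16R_v^2$, which gives the third bound.
\end{proof}

A \emph{deletion process} repeatedly deletes a random tuple from the current box. Each tuple is drawn from a density on that box which may depend on the past, and the process may stop depending on the past. Measures and degrees are always computed in the current box.

\begin{lma}\label{lma:short}
Let $n\ge6$ and $f:\Omega\to[0,1]$. Consider a deletion process of at most $n/2$ steps whose $j$th density is at most $C_j$, and put $K=1+\sum_jC_j/n$. With probability $1-O(K^2n^{-1/2})$, the mean $\mu(f)$ and all degrees $d_f(v)$ of surviving vertices stay within
\[
O\Big(n^{-1/8}+n^{-h}\sum_j\sqrt{C_j}\Big)
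\]
of their initial values. Here $h=1$ in general, and $h=2$ if all the densities are regular.
\end{lma}

\begin{proof}
Let $\xi_{v,j}$ be the value of $\xi_v$ at step $j$. It is taken to be $0$ if $v$ was deleted earlier or the process has stopped. By \eqref{eq:drift}, its conditional mean is $O(n^{-h}\sqrt{C_j})$. Subtract this mean to obtain $D_{v,j}$, and let $M_{v,j}=\sum_{l\le j}D_{v,l}$. By Lemma~\ref{lma:step}, conditionally on the past,
\[
\E D_{v,j}^2=O(C_j/n^2),\qquad\sum_v\E D_{v,j}^2=O(C_j/n),\qquad\sum_v\E D_{v,j}^4=O(C_j/n^3).
\]
So $\sum_v\E M_{v,j}^2=O(K)$. Expanding the fourth power gives
\[
\E M_{v,j}^4\le\E M_{v,j-1}^4+8\E[M_{v,j-1}^2D_{v,j}^2]+3\E D_{v,j}^4 ,
\]
whence $\sum_v\E M_{v,j}^4=O(K^2/n)$. By Doob's inequality, $\max_{v,j}|M_{v,j}|\le n^{-1/8}$ with the stated probability.

The increments of $\mu(f)$ obey the same bound on their conditional means, and have conditional variance $O(C_j/n^2)$. Doob's inequality for second moments completes the proof.
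\end{proof}

With regular densities we can continue down to a box of constant size.

\begin{cor}\label{cor:long}
Let $n\ge t\ge6$. Consider a deletion process with regular densities bounded by $C$, which stops at the latest when the box has size $t$. Fix $f:\Omega\to[0,1]$, a set $W$ of at most $2n$ vertices, and $D\subseteq\Omega$ with $\mu(D)\le t^{-2}$. With probability $1-O_C(t^{-1/2})$,
\begin{enumerate}
\item[(i)] $\mu(f)$ and all $d_f(v)$ stay within $O_C(t^{-1/8})$ of their initial values;
\item[(ii)] the number of surviving vertices of $W$, divided by the size of the box, stays within $t^{-1/8}$ of $|W|/n$;
\item[(iii)] the final value of $\mu(D)$ is at most $t^{-3/2}$.
\end{enumerate}
\end{cor}

\begin{proof}
For (i), apply Lemma~\ref{lma:short} to successive phases in which the size falls from $s$ to $\lceil s/2\rceil$, and sum the geometric series. The ratio $w$ in (ii) is a martingale, by regularity. At size $s$ its increment is $(w-|x\cap W|)/(s-1)$, which has conditional variance at most $Cw/(s-1)^2$. Its total variance is therefore $O(C/t)$, and Doob's inequality applies.

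Let $u_j$ be the expectation of $\mu(D)$ after $j$ steps, with the value frozen on stopping. By \eqref{eq:drift} and Jensen's inequality, $u_{j+1}\le u_j+\sqrt{Cu_j}/(n-j-1)^2$. Hence $\sqrt{u_{j+1}}\le\sqrt{u_j}+\sqrt C/(n-j-1)^2$, and so $u_j=O_C(t^{-2})$. Markov's inequality gives (iii).
\end{proof}

\section{An absorption lemma for unbounded uniformity}\label{sec:absorb}

Our absorbers are modelled on those of~\cite{HPS,LM}. They exchange whole groups of classes instead of single classes, and the main point is that boundedly many groups suffice.

\begin{lma}\label{lma:absorb}
For every integer $t\ge2$ there is $q$ such that the following holds when $n$ is large in terms of $t$. Let $H,F\subseteq\Omega$ with $\delta(H)\ge0.55$. Then there are a matching $R$ in $H$ of size at most $q$, and a set $D\subseteq\Omega-R$ of measure at most $t^{-2}$ in that box, such that
\begin{enumerate}
\item[(i)] deleting $R$ changes $\mu(F)$ and all degrees in $H$ by $O(n^{-1/8})$;
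\item[(ii)] for any $t$ disjoint tuples in $(\Omega-R)\setminus D$, some matching in $H$ covers exactly their vertices and those of $R$.
\end{enumerate}
\end{lma}

\begin{proof}
Let $f=\one_H$ and $\rho=t^{-2}$. Given a partition $S_1,\dots,S_K$ of $[k]$, call a tuple $y$ \emph{good} if $\E[f(x)\mid x_{S_j}=y_{S_j}]\ge0.52$ for all $j$.

\begin{clm}
There is a partition with $K=O_t(1)$ for which the good tuples have measure at least $1-\rho/8$.
\end{clm}

\begin{proof}[Proof of claim]
Let $\eps=10^{-10}\rho$. Give $i$ the weight $\|f^{\{i\}}\|^2$; the total weight is at most $1$. Split $[k]$ into $O(1/\eps)$ groups, each of which is a singleton or has weight at most $2\eps$. Refine this partition by a random colouring with $1/\eps$ colours. A set of size at least two lies within one group with probability at most $\eps$. For a group $S$ write
\[
\E[f\mid x_S]=\mu(f)+L_S+R_S,\qquad L_S=\sum_{i\in S}f^{\{i\}}.
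\]
We can choose the colouring so that $\sum_S\|R_S\|^2\le\eps$. Then the probability that some $R_S$ is below $-0.01$ is at most $10^4\eps$.

Suppose that $\mu(f)+L_S<0.53$. Since $\mu(f)+f^{\{i\}}\ge0.55$ for all $i$, the group $S$ is not a singleton. Consider the first partial sum of $L_S$ that is below $-0.01$. Together with $\mu(f)$ it adds up to at least $0.54$, so the later terms also have sum below $-0.01$. By independence and Kolmogorov's inequality, this has probability at most $(10^4\|L_S\|^2)^2$. (This is Hoffmann-J{\o}rgensen's stopping argument.) Summing over the groups that are not singletons gives at most $2\cdot10^8\eps$.
\end{proof}

Call a sequence $x^1,\dots,x^K$ of edges an \emph{absorber} for $y$ if the following $K+1$ tuples are edges: the tuple $z$ that agrees with $x^j$ on $S_j$ for every $j$; and, for each $j$, the tuple that agrees with $y$ on $S_j$ and with $x^j$ elsewhere. If $y,x^1,\dots,x^K$ are disjoint, these edges form a perfect matching of their union.

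Let $y$ be good, and choose $x^1,\dots,x^K$ independently and uniformly from $\Omega$. With probability at least $1/2$, the tuple $z$ is a good edge. Given such a $z$, the rest of each $x^j$ independently completes both $y_{S_j}$ and $z_{S_j}$ to an edge with probability at least $0.04$. So we obtain an absorber with probability at least $0.04^K/2$.

Now choose independent uniform tuples $x^0,x^1,\dots,x^q$, where $q=lK$, and split the last $q$ into $l$ blocks of length $K$. Let $\mathcal A$ be the event that $x^1,\dots,x^q\in H$, so that $\Pp(\mathcal A)\ge2^{-q}$. Let $\mathcal B$ be the event that fewer than $t$ blocks are absorbers for $x^0$. If $l$ is large in terms of $t$, then $\Pp(\mathcal B\mid\mathcal A)\le\rho/4$.

We transfer this to a uniformly random sequence of \emph{disjoint} tuples. For such a sequence in any box of size $n$, and any functions $f_j$ with values in $[0,1]$,
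\begin{equation}\label{eq:mix}
\E\prod_{j=0}^qf_j(x^j)=\prod_{j=0}^q\E f_j+O_q(1/n).
\end{equation}
Indeed, by \eqref{eq:T}, each deletion changes the mean of $f_q$ by $O(1/n)$ in $L^1$, and we use induction on $q$.

Consider the $(q+1)^K$ tuples that agree on each group with one of $x^0,\dots,x^q$, and specify which of them are edges. If we fix all coordinates outside one group $S$, the indicator of this event is a product of functions of the individual restrictions $x^j_S$. So \eqref{eq:mix} lets us pass from independent to disjoint choices one group at a time, with total error $O_t(1/n)$. Both $\mathcal A$ and $\mathcal B$ are disjoint unions of $O_t(1)$ such events. Hence, for disjoint tuples, $\Pp(\mathcal A)\ge2^{-q-1}$ and $\Pp(\mathcal B\mid\mathcal A)\le\rho/3$.

Condition on $\mathcal A$. Let $R=\{x^1,\dots,x^q\}$, and let $D$ be the set of tuples in $\Omega-R$ for which fewer than $t$ blocks are absorbers. By Markov's inequality, $\mu(D)\le\rho$ with probability at least $2/3$. By Lemma~\ref{lma:short} with $C_j=1$, property (i) fails with conditional probability $O_t(n^{-1/2})$. Property (ii) holds because the $t$ tuples can be assigned distinct absorbers.
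\end{proof}

\section{Finding large matchings}\label{sec:large}

The aim of this section is the following stability theorem.

\begin{thm}\label{thm:stability}
For every $\eps>0$ there are $c>0$ and $n_1$ such that the following holds for all $k\ge3$ and $n\ge n_1$. If $\delta(H)\ge\theta_k-c$ and $H$ has no perfect matching, then $W=\{v:d_H(v)\ge3/4\}$ satisfies
\begin{equation}\label{eq:eps}
|W|\ge(1-\eps)n\quad\text{and}\quad\mu(\Omega_0(W)\setminus H)\ge(1-1/k)^k-\eps .
\end{equation}
\end{thm}

We first prove its fractional counterpart.

\begin{lma}\label{lma:frac}
For every $\eps>0$ there are $c,C>0$ such that the following holds for all $k\ge3$ and all $n$. Suppose that $\delta(H)\ge\theta_k-c$ and that $H$ supports no regular density bounded by $C$. Then \eqref{eq:eps} holds for every set $W$ that contains all vertices of degree at least $0.8$ and no vertex of degree at most $0.7$.
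\end{lma}

\subsection{Sums of independent random variables}

Let $E_1,E_2,\dots$ be independent exponential variables of mean $1$. For $y\in\mathbb R^k$ put $\Phi(y)=\Pp(\sum_iy_iE_i\le0)$. We use two recent results. The first is \cite[Theorem~1]{VT}, applied to the variables $1+Y_i/b$, with the Dirichlet weights written as $E_i/\sum_jE_j$. The second is a case of \cite[Theorem~2.5]{CLZ}.

\begin{thm}[Vlassis and Thomas]\label{thm:VT}
Let $b>0$ and $Y_1=-b$, and let $Y_2,\dots,Y_k\ge-b$ be independent with mean zero. Then $\Pp(\Phi(Y)\le\alpha)\le\alpha$ for all $\alpha\in[0,1]$.
\end{thm}

\begin{thm}[Cao, Liu and Zhang]\label{thm:CLZ}
If $Z_2,\dots,Z_k\ge0$ are independent with means at most $1$, then $\Pp(\sum_iZ_i\ge k)\le\theta_k$. Equality holds if and only if each $Z_i$ equals $k$ with probability $1/k$ and $0$ otherwise.
\end{thm}

We also need a standard truncation estimate. For vectors, $\|\cdot\|$ is the Euclidean norm.

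\begin{lma}\label{lma:trunc}
If the $X_i$ are independent with mean zero and $\E|\sum_iX_i|=O(1)$, then $\sum_i\E\min\{X_i^2,|X_i|\}=O(1)$.
\end{lma}

\begin{proof}
By the Marcinkiewicz--Zygmund inequality, $\E\|X\|=O(1)$. The variable $\sum_i\min\{X_i^2,1\}\le\|X\|^2$ has variance at most its mean $\Lambda$, so Chebyshev's inequality gives $\Lambda=O(1)$. Moreover $\|X\|$ is at least the average of those $|X_i|$ that exceed $1$. By independence and Jensen's inequality, $\E\|X\|\ge(1+\Lambda)^{-1}\sum_i\E|X_i|\one_{|X_i|>1}$.
\end{proof}

In~\cite{Fu}, Feige's inequality is deduced from Theorem~\ref{thm:VT} and Gr\"unbaum's inequality. We need the latter with a remainder. Let $\rho(y)$ be the distance from $y$ to the union of the nonnegative coordinate half-axes. Thus $\rho(y)$ is the norm of $y$ after its largest positive entry, if any, is removed.

\begin{lma}\label{lma:grunbaum}
There is an absolute $c>0$ such that every $y\ne0$, with $s=\sum_iy_i$, satisfies
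\begin{align}
\Phi(y)&\le1-1/e-c\rho(y)^2/\|y\|^2+s_-/\|y\|,\label{eq:G1}\\
\Phi(y)&\le1-1/e-c\min\{1,s/\|y\|\}\qquad\text{if }s\ge0.\label{eq:G2}
\end{align}
\end{lma}

\begin{proof}
Assume $\|y\|=1$, and put $Z=\sum_iy_i(E_i-1)$ and $\rho=\rho(y)$. Then $\Phi(y)=\Pp(Z\le-s)$, and $Z$ is log-concave with mean $0$ and variance $1$. The density of such a variable is at most $1$, is bounded below near $0$, and has exponential tails, all with absolute constants~\cite[Section~5]{LV}. So it suffices to prove $\Pp(Z>0)\ge1/e+c\rho^2$.

If $\rho$ is small, we may write $Z=\sqrt{1-\rho^2}\,(E_1-1+\xi)$. Here $\xi$ is independent of $E_1$, with $\E\xi=0$, $\E\xi^2\ge\rho^2$ and $\E|\xi|^3=O(\rho^3)$. Then
\[
\Pp(Z>0)=e^{-1}\E\min\{e,e^\xi\}\ge e^{-1}\E(1+\xi+\xi^2/2-|\xi|^3)\ge e^{-1}(1+\rho^2/4).
\]

It remains to exclude a sequence with $\rho$ bounded away from zero and $\Pp(Z>0)\le1/e+o(1)$. A subsequence converges, together with its moments, to a log-concave $Z^*$ with $\Pp(Z^*>0)\le1/e$. The function $\psi(z)=-\log\Pp(Z^*>z)$ is convex and nondecreasing, and $\psi(Z^*)$ is exponential with mean $1$. As $\psi(0)\ge1$, equality holds in Jensen's inequality. So $\psi(Z^*)$ is an affine function of $Z^*$, necessarily $Z^*+1$. Hence $2\sum_iy_i^3=\E Z^3\to2$. This forces $\max_iy_i\to1$ and $\rho\to0$, a contradiction.
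\end{proof}

The next lemma is the uniform stability statement. The idea is to apply Theorem~\ref{thm:VT} after slightly lowering all large values.

\begin{lma}\label{lma:feige}
Let $Y$ be as in Theorem~\ref{thm:VT}, with $b=O(1)$, $\E|\sum_iY_i|=O(1)$ and
\[
\Pp\Big(\sum_iY_i\ge-o(1)\Big)\ge1-1/e-o(1).
\]
For fixed $u>0$, neither of the following can hold along a subsequence:
\[
\textup{(a)}\quad\Pp(\rho(Y)\ge u)\to1;\qquad\qquad\textup{(b)}\quad\sum_i\Pp(Y_i\ge u)\ge1+u.
\]
\end{lma}

\begin{proof}
Suppose that (a) or (b) holds. Let $N=|\{i:Y_i\ge u\}|$ and $\bar N=\E N$. Lemma~\ref{lma:trunc} gives $\bar N=O(1)$, and hence $\E N^4=O(1)$. Let $\mathcal A$ be the event that $\sum_iY_i\ge-\eta$ and, in case (a), that $\rho(Y)\ge u$. Here $\eta\to0$ so slowly that $\Pp(\mathcal A)\ge1-1/e-\eta$. Define
\[
Y_i'=Y_i-\sqrt\eta\,\big(\one_{Y_i\ge u}-\Pp(Y_i\ge u)\big).
\]
Then $Y'$ also satisfies the hypotheses of Theorem~\ref{thm:VT}, and $\E|\sum_iY_i'|=O(1)$.

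Put $\omega=\eta^{-1/3}$. Remove from $\mathcal A$ the event $N>\eta^{-1/4}$, which has probability $O(\eta)$. Remove also the event that
\begin{equation}\label{eq:exclude}
Y'_j\ge\omega\quad\text{and}\quad\sum_{i\ne j}Y'_i\le-\omega/2\qquad\text{for some }j.
\end{equation}
By Lemma~\ref{lma:trunc}, $\sum_j\Pp(Y_j'\ge\omega)=O(1/\omega)$, and $\sum_{i\ne j}\min\{Y'_i,1\}$ has bounded mean and variance. So \eqref{eq:exclude} has probability $O(\omega^{-3})=O(\eta)$. By Theorem~\ref{thm:VT}, at some remaining outcome the vector $y=Y'$ has $\Phi(y)\ge1-1/e-O(\eta)$. Fix this outcome. Then $\|y-Y\|=o(1)$ and
\begin{equation}\label{eq:s}
s:=\sum_iy_i\ge-\eta+\sqrt\eta\,(\bar N-N)\ge-o(1).
\end{equation}

Either $\|y\|\ge u/2$, or we are in case (b) with $N=0$, and then $s>0$. So $s_-=o(\|y\|)$. Lemma~\ref{lma:grunbaum} now gives $\rho(y)=o(\|y\|)$ and $s\le O(\eta)\|y\|$. The largest entry of $y$ is therefore $(1-o(1))\|y\|$. Since \eqref{eq:exclude} fails, $\|y\|\le2\omega$. Thus $s\le O(\eta^{2/3})$, and \eqref{eq:s} gives $\bar N\le N+o(1)$.

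Using \eqref{eq:G1} and \eqref{eq:s} once more,
\[
(N-1)u^2/4\le\rho(y)^2=O\big(\eta\|y\|^2+s_-\|y\|\big)=O(\eta^{1/3}+\eta^{1/6}N).
\]
Hence $N\le1$ and $\rho(y)=o(1)$. The first conclusion rules out (b), and the second rules out (a).
\end{proof}

\subsection{Proof of Lemma~\ref{lma:frac}}

We use linear programming duality in the following form.

\begin{prp}\label{prp:dual}
Let $\E_0$ denote expectation under a regular density $g_0$, and let $0<c\le1$. Suppose that $\E_0\one_H\ge1/2$, and that $\E_0\one_HL_-\ge c\,\E_0|L|$ for every linear $L$ of mean zero. Then $H$ supports a regular density $g\le4g_0/c$.
\end{prp}

\begin{proof}
The functionals $L\mapsto\E_0\one_H\phi L$ with $\phi:\Omega\to[c,1+c]$ form a compact convex set. For each $L$, the choice $\phi=c+\one_{L<0}$ gives a nonpositive value. By the separation theorem, some $\phi$ gives the zero functional. Take $g=g_0\one_H\phi/\E_0\one_H\phi$.
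\end{proof}

\begin{proof}[Proof of Lemma~\ref{lma:frac}]
Take a sequence of counterexamples with $c\to0$ and $C\to\infty$. By Proposition~\ref{prp:dual} with $g_0=1$, there is a function $X$ on the vertices, with mean zero on each class, such that $X_i=X(x_i)$ and $L=\sum_iX_i$ satisfy
\begin{equation}\label{eq:L}
\E|L|=1,\qquad\E\one_HL_-=o(1).
\end{equation}

It suffices to find a $1$-barrier $W^*$ along a subsequence. Indeed, by Proposition~\ref{prp:barrier}(i),(ii) and \eqref{eq:level1}, all but $o(n)$ vertices outside $W^*$ then have degree at most $\theta_k+0.01<0.7$. By part (iii) and \eqref{eq:level1}, all but $o(n)$ vertices of $W^*$ have degree at least $8/9-0.01>0.8$. So $|W\triangle W^*|=o(n)$, and \eqref{eq:eps} follows.

Let $\nu$ give mass $1/n$ to each vertex. Let $M$ be a large constant and $A=\{v:X(v)<-M\}$. Then $\nu(A)\le0.01$ by Lemma~\ref{lma:trunc}, and $\Pp(L-X_i>M/2)\le0.01$ for all $i$. Condition on $x$ containing a given $v\in A$. With probability at least $1/2$, the tuple $x$ is an edge, contains no other vertex of $A$, and has $L(x)\le X(v)/2$. So \eqref{eq:L} gives $\int_A|X|\,d\nu=o(1)$.

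Pass to a subsequence on which $\nu(X<-u)$ converges for every rational $u>0$. Let $a\in[0,M]$ be the infimum of those $u$ for which the limit is zero. Then $\int_{X<-u}|X|\,d\nu=o(1)$ for each fixed $u>a$. Truncating from below and recentring, we obtain $b=a+o(1)$ with $b>0$, and functions $Y_i$ of $x_i$, such that
\[
\E Y_i=0,\qquad Y_i\ge-b,\qquad\sum_i\E|Y_i-X_i|=o(1).
\]
We claim that, after relabelling the classes,
\begin{equation}\label{eq:star}
\Pp\Big(\sum_{i\ge2}Y_i\ge b-o(1)\Big)\ge\theta_k-o(1).
\end{equation}
By \eqref{eq:L}, there is a set $F$ of measure $o(1)$ such that $L\ge-o(1)$ on $H\setminus F$. If $a=0$, this gives \eqref{eq:star}, because $\E|Y_1|\le2b$. Suppose that $a>0$. For each fixed $u>0$, the mass $\nu(|X+a|\le u)$ is bounded away from zero. So \eqref{eq:level1} gives a vertex $v$, say in $V_1$, with $X(v)=-a+o(1)$ and $d_F(v)=o(1)$. The degree condition at $v$ gives \eqref{eq:star}.

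\medskip\noindent\textbf{Case 1: $k$ is constant along a subsequence.}
Here we argue as in~\cite{HLWY2}. We have $a>0$, since $1-o(1)\le\sum_i\E|Y_i|\le2kb$. Any weak limits of the variables $1+Y_i/b$, $i\ge2$, attain equality in Theorem~\ref{thm:CLZ}, by \eqref{eq:star}. So for $i\ge2$ the law of $X_i$ tends to the law with mass $1/k$ at $(k-1)a$ and the rest at $-a$. We can then repeat the argument with $v\in V_2$, so the same holds for $i=1$. Let $W^*=\{v:X(v)>0\}$. It has $(1/k+o(1))n$ vertices in each class. Also $L\le-a$ on $\Omega_0(W^*)$, apart from a set of measure $o(1)$. By \eqref{eq:L}, $W^*$ is a $1$-barrier.

\medskip\noindent\textbf{Case 2: $k\to\infty$.}
Redefine $Y_1=-b$, so that Lemma~\ref{lma:feige} applies. As $\rho(Y)\ge b$, part (a) gives $b=o(1)$. Hence $\E|L-\sum_iY_i|=o(1)$. By part (b), we can let $\tau\to0$ so slowly that $b=o(\tau)$ and $\sum_i\Pp(Y_i\ge\tau)\le1+o(1)$. Let $W^*$ be the set of vertices at which the corresponding $Y_i$ is at least $\tau$. Then $\nu(W^*)\le1+o(1)$ and $\nu(W^*\cap V_i)\le b/\tau=o(1)$. So $\mu(\Omega_0)=e^{-\nu(W^*)}+o(1)$.

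The sum $\sum_iY_i^2\one_{Y_i<\tau}$ is at most $\rho(Y)^2+\tau^2$. Its mean $\sigma^2$ is bounded, by Lemma~\ref{lma:trunc}, and its variance is at most $\tau^2\sigma^2=o(1)$. So part (a) gives $\sigma=o(1)$. It follows that $\sum_iY_i\one_{Y_i<\tau}=-z+o(1)$ in $L^2$, where $z=\sum_i\E Y_i\one_{Y_i\ge\tau}$. Also $1=\E|L|\le2z+o(1)$. Thus $L\le-1/4$ on $\Omega_0$, apart from a set of measure $o(1)$. By \eqref{eq:L}, $\mu(H\cap\Omega_0)=o(1)$. Since $\mu(H)\ge1-1/e-o(1)$, we get $\nu(W^*)=1+o(1)$, and $W^*$ is a $1$-barrier.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stability}}

\begin{proof}
Let $c_1$ and $C$ be given by Lemma~\ref{lma:frac} for $\eps/2$, and put $c=\min\{c_1/2,0.005\}$. Take $t$ large in terms of these constants, and then $n$ large. Apply Lemma~\ref{lma:absorb} with $F=\Omega_0(W)\setminus H$ to obtain $R$ and $D$.

In $\Omega-R$, run a deletion process with regular densities that are bounded by $C$ and supported on $H$. Stop when the size is $t$ or no such density exists. Fix an outcome satisfying Corollary~\ref{cor:long} for $\one_H$, $\one_F$ and $D$, and also for $W$ if $|W|\le n$.

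Suppose that the final box has size $t$. There $\mu(D)<1/t$, so a uniformly random partition of its vertices into $t$ tuples avoids $D$ with positive probability. Absorbing these tuples into $R$ gives a perfect matching of $H$, a contradiction.

So the process stopped because no suitable density exists. In the final box the minimum degree is at least $\theta_k-c_1$. The surviving vertices of $W$ have degree above $0.7$, and all others have degree below $0.8$. By Lemma~\ref{lma:frac}, \eqref{eq:eps} holds in this box with $\eps/2$. By the choice of $R$ and of the outcome, it holds in $\Omega$ with $\eps$.
\end{proof}

\begin{cor}\label{cor:barrier}
Let $n\to\infty$, $m<n$ and $\beta=m/n$. If $H$ satisfies \eqref{eq:deg} and has no matching of size $m+1$, then along a subsequence $H$ has a $\beta$-barrier.
\end{cor}

\begin{proof}
We may assume that $k$ is constant or tends to infinity. In the first case, add $\lfloor(n-1-m)/(k-1)\rfloor$ \emph{special} vertices to each class. In the second, add $n-1-m$ new classes of size $n$, each with one special vertex. Let the new box have $k'$ classes of size $n'$. Let $H'$ consist of the tuples that contain an edge of $H$ or a special vertex. There are at most $n'-1-m$ special vertices, so $H'$ has no perfect matching.

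In the first case $(1-\beta/k)n/n'=1-1/k+o(1)$. In the second, a random tuple avoids the special vertices with probability $e^{\beta-1}+o(1)$. Either way, \eqref{eq:deg} gives $\delta(H')\ge\theta_{k'}-o(1)$. By Theorem~\ref{thm:stability}, the vertices of degree at least $3/4$ form a $1$-barrier $W'$ for $H'$. In the second case, a new vertex that is not special has degree at most $\mu(H')\le1-1/e+o(1)$. So in both cases the new vertices of $W'$ are exactly the special ones.

Let $W$ be the rest of $W'$. Then $|W|\ge m-o(n)$. Dividing $\mu(\Omega_0(W')\setminus H')$ by the probability of avoiding the special vertices gives $\mu(\Omega_0(W)\setminus H)\ge(1-\beta/k)^k-o(1)$.
\end{proof}

\section{Extremal result}\label{sec:extremal}

Throughout this section $n\to\infty$. Given $W$, we write
\[
Y=H\cap\Omega_0\qquad\text{and}\qquad B=\Omega_1\setminus H.
\]
The following lemma sharpens Corollary~\ref{cor:barrier} enough to give the exact threshold.

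\begin{lma}\label{lma:extremal}
Fix $\gamma>0$. Let $m<n$ and $\beta=m/n$. Suppose that $H$ satisfies \eqref{eq:deg}, has a $\beta$-barrier, and has no matching of size $m+1$. Then, for large $n$, it has a $\beta$-barrier $W$ with $s:=m-|W|\ge0$ such that
\begin{enumerate}
\item[(i)] if $s\ge1$, then $\mu(Y)\le\gamma s/n$;
\item[(ii)] if $s=0$, then $\mu(Y)=O_\gamma(\mu(B)/n)=o(1/n)$;
\item[(iii)] if $s\le1$ and $k=o(n)$, then $Y$ has no matching of size $s+1$.
\end{enumerate}
\end{lma}

We first show how to match the vertices of $W$.

\begin{lma}\label{lma:cover}
There is an absolute $\alpha>0$ such that the following holds for each fixed $\eta>0$. Suppose that $|W|\le n$, that $|W\cap V_i|\le0.35n$ for all $i$, and that $\mu(B)=o(1)$. Suppose also that $d_B(u)\le\alpha$ for all $u\notin W$, and $d_{H\cap\Omega_1}(w)\ge\eta$ for all $w\in W$. Then, for large $n$, $H$ has a matching of size $|W|$.
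\end{lma}

\begin{proof}
The size conditions give $\mu(\Omega_0)\ge0.65^{1/0.35}>1/4$. We may assume that $|W|=n$. Otherwise, add $n-|W|$ classes, put one vertex of each into $W$, and take as edges all tuples containing an edge of $H$ or a new vertex of $W$. The hypotheses persist with $\eta/4$, and a perfect matching of the new graph gives the required matching.

In a box whose size equals $|W|$, define a random tuple as follows. Choose $w\in W$ uniformly, say $w\in V_{i(w)}$, and choose $x_j\in V_j\setminus W$ uniformly for each $j\ne i(w)$. The density $g_0$ of this tuple is regular, is supported on $\Omega_1$, and is at most $1/\mu(\Omega_0)$.

\begin{clm}\label{clm:slice}
If in such a box $\mu(\Omega_0)\ge1/5$ and $\Delta(B)\le3\alpha$, then $H\cap\Omega_1$ supports a regular density bounded by $80$.
\end{clm}

\begin{proof}[Proof of claim]
Let $L$ be linear with $\E_0L=0$ and $\E_0|L|=1$. On $\Omega_1$ we can write $L=\ell(w)+S_{i(w)}$, where $S_i=\sum_{j\ne i}X_j$ and $X_j$ has mean zero on $V_j\setminus W$. Regard the $X_j$ as independent random variables. Conditioning on $w$ gives $\E_0|\ell|\le1$, and so $\E_0|S_{i(w)}|\le2$. For $i\ne i'$ we have
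\[
\E\Big|\sum_jX_j\Big|\le\E|S_i|+\E|X_i|\le\E|S_i|+\E|S_{i'}|.
\]
Two independent choices of $w$ lie in different classes with probability at least $1/5$. Hence $\E|\sum_jX_j|\le20$. By Lemma~\ref{lma:trunc}, truncating at $1$ and centring gives $X_j=X_j'+X_j''$, where both terms have mean zero, $\sum_j\E(X_j')^2=O(1)$ and $\sum_j\E|X_j''|=O(1)$.

Under $g_0$, the probability of $B$ given any one vertex is at most $15\alpha$. So $\ell$ and the $X_j''$ contribute $O(\alpha)$ to $\E_0\one_B|L|$. By the Cauchy--Schwarz inequality, the sum of the $X_j'$ contributes $O(\sqrt\alpha)$. For small $\alpha$ we get $\E_0\one_HL_-\ge1/2-O(\sqrt\alpha)\ge1/4$ and $\E_0\one_H\ge1/2$. Now apply Proposition~\ref{prp:dual}.
\end{proof}

The set $Z=\{w\in W:d_B(w)>\alpha\}$ has size $o(n)$. Cover it by repeatedly deleting a uniformly random edge of $H\cap\Omega_1$ that meets $Z$. Stop if a vertex of $Z$ has degree below $\eta/2$ in $H\cap\Omega_1$. When $j$ vertices of $Z$ remain, the density used is at most $2n/(\eta j)$. In Lemma~\ref{lma:short} we thus have $K=O_\eta(\log n)$ and $\sum_j\sqrt{C_j}=o(n)$. So with probability $1-o(1)$ we cover $Z$, and end with $\mu(B)=o(1)$, $\Delta(B)\le2\alpha$ and $\mu(\Omega_0)\ge1/4-o(1)$.

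Let $t$ be a large constant. Continue deleting edges of $H\cap\Omega_1$, with the densities from Claim~\ref{clm:slice}, until the size is $t$ or the hypotheses of the claim fail. The number of surviving vertices of $W$ always equals the size of the box. By Corollary~\ref{cor:long}, with positive probability we reach size $t$ with $\mu(B)\le t^{-3/2}$. In the final box, match $W\setminus V_j$ to $V_j\setminus W$ uniformly at random, independently for each $j$. This partitions the vertices into $t$ tuples of $\Omega_1$, and a random one of these has density $g_0\le5$. The expected number of them in $B$ is at most $5t^{-1/2}<1$, so we can complete a perfect matching.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lma:extremal}]
Fix $\eta>0$, small in terms of $\gamma$ and $\alpha$, and let $W_0$ be the given barrier. Let $W$ be the set of vertices $v$ such that, with probability at least $2\eta$, a random tuple through $v$ is an edge with no other vertex in $W_0$. By Proposition~\ref{prp:barrier}(i),(iii) and \eqref{eq:level1}, $|W\triangle W_0|=o(n)$. So $W$ is a $\beta$-barrier, and with respect to $W$ we have
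\[
d_{H\cap\Omega_1}(w)\ge2\eta-o(1)\quad(w\in W),\qquad\Delta(Y)\le2\eta+o(1).
\]
Proposition~\ref{prp:barrier} gives $|s|=o(n)$, $\mu(B)=o(1)$, and $d_B(u)\le2\eta+o(1)$ for $u\notin W$.

Let $M$ be a matching of size $o(n)$ in $H\cap(\Omega_0\cup\Omega_2)$. Call it \emph{harmless} if deleting it changes $\mu(B)$ by $o(1)$ and each $d_B(v)$ by at most $\eta/2$. For $w\in W\cap V_i$, deleting $M$ changes $d_{\Omega_1}(w)=\prod_{j\ne i}(1-|W\cap V_j|/n)$ by only $o(1)$. So if $M$ is harmless and $|W\setminus V(M)|\le n-|M|$, then Lemma~\ref{lma:cover} extends $M$ by $|W\setminus V(M)|$ edges.

Taking $M=\emptyset$ rules out $m<|W|\le n$. Suppose that $|W|>n$. With $p_i=|W\cap V_i|/n$, we have $\mu(\Omega_2)\ge\mu(\Omega_0)\sum_{i<j}p_ip_j\ge1/16$. So $\mu(H\cap\Omega_2)\ge1/16-o(1)$. Delete $|W|-n$ random edges of $H\cap\Omega_2$ in turn, stopping if its measure falls below $1/20$. By Lemma~\ref{lma:short}, with probability $1-o(1)$ we obtain a harmless matching of size $|W|-n$. It extends to a perfect matching, a contradiction. Therefore $s\ge0$. As $|W|\le n-(s+1)$, we also conclude that
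\begin{equation}\label{eq:noharmless}
Y\text{ contains no harmless matching of size }s+1.
\end{equation}

(i) Suppose that $s\ge1$ and $\mu(Y)>\gamma s/n$. Delete $s+1$ uniformly random edges of $Y$ in turn, stopping if $\mu(Y)<\gamma s/(2n)$ or $\Delta(Y)>3\eta$. The densities are at most $2n/(\gamma s)$. So Lemma~\ref{lma:short} applies with $K=O(1+1/\gamma)$ and $\sum_j\sqrt{C_j}=o(n)$. With probability $1-o(1)$, the deleted matching is harmless and $\Delta(Y)$ stays below $3\eta$. By \eqref{eq:T} and Lemma~\ref{lma:level1}, the expected absolute change of $\mu(Y)$ in one step is at most
\[
\frac{\|T\one_Y-\mu(Y)\|}{\sqrt{\mu(Y)}}\le|\lambda|\Big(\frac{\|\one_Y^{=1}\|^2}{\mu(Y)}+\lambda^2\Big)^{1/2}=O(\eta^{0.45}/n).
\]
Since $\eta$ is small, the absolute changes sum to less than $\gamma s/(2n)$ with probability at least $1/2$. So with positive probability all $s+1$ steps are completed and the matching is harmless. This contradicts \eqref{eq:noharmless}.

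(ii) Apply Lemma~\ref{lma:step} and \eqref{eq:T} to $f=\one_B$. By Markov's inequality, all tuples $x$ outside a set of measure $O_\eta(\mu(B)/n)$ satisfy $\max_v|\xi_v(x)|\le\eta/4$ and $|Tf(x)-\mu(B)|\le n^{-1/2}$. By \eqref{eq:noharmless}, $Y$ lies in the exceptional set.

(iii) Deleting at most two tuples changes every measure and degree by $O(k/n)$. So this also follows from \eqref{eq:noharmless}.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that there is a sequence of counterexamples with $n\to\infty$. By Lemma~\ref{lma:intersecting}, we may assume that $m\ge2$. Let $Q$ be as in Proposition~\ref{prp:Q}. Then $1-\delta(H)<Q$, so \eqref{eq:deg} holds with $\beta=m/n$. Pass to a subsequence on which either $k\ge cn$ for a constant $c\in(0,1]$, or $k=o(n)$; in the latter case put $c=1$. Apply Corollary~\ref{cor:barrier}, and then Lemma~\ref{lma:extremal} with $\gamma=c/50$. Let $a_i=|W\cap V_i|$, ordered so that $a_1\ge\dots\ge a_k$. Note that $a_1\le n/2$.

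Let $B_i=\{x\in B:x_i\notin W\}$, and suppose that $a_i=a_1$. The non-edges with $x_i\notin W$ include $\Omega_0\setminus Y$ and $B_i$. By the degree condition, their measure is less than $(1-a_1/n)Q$. Since $\mu(\Omega_0)=(1-a_1/n)\Pi(\ba)$ and $\Pi(\ba)\ge Q$, we get
\begin{equation}\label{eq:final}
\mu(Y)>\mu(B_i)+\tfrac12\big(\Pi(\ba)-Q\big).
\end{equation}
Proposition~\ref{prp:Q} also shows that if $k\ge cn$, then
\begin{equation}\label{eq:gap}
\Pi(\ba')-Q\ge\frac c{24n}\qquad\text{for every }\ba'\text{ with sum }m-1.
\end{equation}

\medskip\noindent\textbf{Case 1: $s\ge1$.}
By \eqref{eq:final} and Lemma~\ref{lma:extremal}(i), $\Pi(\ba)-Q<cs/(25n)$. By Proposition~\ref{prp:Q}(ii), we have $s=1$ and all $a_i$ are equal. By \eqref{eq:gap}, $k=o(n)$. So $Y$ has no two disjoint edges, by Lemma~\ref{lma:extremal}(iii). Apply Lemma~\ref{lma:intersecting} in the box $\Omega_0$, which has size $n-a_1$. It gives a vertex $u\notin W$ with
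\[
1-d_H(u)\ge\big(1-(n-a_1)^{-2}\big)\Pi(\ba)\ge Q,
\]
where the last step is Proposition~\ref{prp:Q}(iii). This contradicts the degree condition.

\medskip\noindent\textbf{Case 2: $s=0$.}
By \eqref{eq:final}, $Y$ is not empty. So $k\ge cn$, by Lemma~\ref{lma:extremal}(iii). If $a_1=a_2$, then \eqref{eq:final} and $B=B_1\cup B_2$ give $\mu(Y)>\mu(B)/2$. If $a_1>a_2$, then lowering $a_1$ by one does not change $\Pi(\ba)$, so \eqref{eq:final} and \eqref{eq:gap} give $\mu(Y)>c/(48n)$. Both conclusions contradict Lemma~\ref{lma:extremal}(ii).
\end{proof}

\end{document}
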